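# The fractal conjecture for limit roots in arbitrary signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hohlweg, Labbé and Ripoll proved that the dihedral limit roots of an infinite Coxeter group are dense in the set $E$ of all limit roots. They conjectured that $E$ equals an explicit set $F$, the normalized isotropic part of the closed imaginary cone. This was known in Lorentzian signature. We prove it for the classical geometric representation of every irreducible Coxeter group of finite rank, and for every irreducible based root system satisfying an explicit arithmetic condition. Without that condition the conjecture is false, already in rank five. The main step is a structure theorem for the isotropic faces of the closed imaginary cone.

## 1. Introduction

Let $\Delta$ be a finite basis of a real vector space $V$. Let $B$ be a symmetric bilinear form with $B(\alpha,\alpha)=1$ and
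$$B(\alpha,\beta)\in\{-\cos(\pi/m):m\in\mathbb Z_{\ge2}\}\cup(-\infty,-1]$$
for distinct $\alpha,\beta\in\Delta$. The reflections $s_\alpha v=v-2B(v,\alpha)\alpha$ generate a Coxeter group $W$, with based root system $\Phi=W\Delta$. The representation is *classical* if $B(\alpha,\beta)\ge-1$ for all $\alpha,\beta\in\Delta$.

Put $q(v)=B(v,v)$ and $Q=q^{-1}(0)$. Let $|v|$ be the $\ell^1$-norm in the basis $\Delta$, and order $V$ coordinatewise. The set $E$ of *limit roots* is the accumulation set of $\{\beta/|\beta|:\beta\in\Phi^+\}$. Let $E_2\subseteq E$ be the set of limit roots of dihedral reflection subgroups, and put
$$F=\{x\in V:\ |x|=1,\ q(x)=0,\ wx\ge0\text{ for all }w\in W\}.$$
Then $E_2\subseteq E\subseteq F$.

### Previous results

- Hohlweg, Labbé and Ripoll [HLR] proved that $E\subseteq Q$ and that $E_2$ is dense in $E$. They conjectured that $E=F$ [HLR, §3.2, just before Conjecture 3.9]. Irreducibility must be assumed here, since equality fails for a product of two infinite groups.
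- Dyer [Dy] proved that $E$ generates the closed imaginary cone, and that this cone is $\bigcap_w w\operatorname{cone}(\Delta)$. Thus $F=Q\cap\operatorname{conv}(E)$.
- Dyer, Hohlweg and Ripoll [DHR] proved that $W$ acts minimally on $E$ in the irreducible case, and settled the separate Conjecture 3.9 of [HLR]. They proved $E=F$ for irreducible systems of signature $(n-1,1)$ and left the general case open [DHR, §4]. Higashitani, Mineyama and Nakashima [HMN] treated signature $(n-1,1)$ independently.
- In arbitrary signature, Fu, Reeves and Xu [FRX] treated the isotropic points of the imaginary cone itself, as opposed to its closure. These are convex combinations of limit roots of affine subgroups.

### New results

Regard $\Delta$ as a graph in which distinct $\alpha,\beta$ are adjacent if $B(\alpha,\beta)\neq0$. Call $I,J\subseteq\Delta$ *orthogonal* if $B(I,J)=0$. A *hyperbolic edge* of *length* $\ell>0$ is a pair $\{\alpha,\alpha'\}\subseteq\Delta$ with $B(\alpha,\alpha')=-\cosh\ell$. It has two limit roots.

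A *rigid family* is a family of $r\ge2$ pairwise orthogonal hyperbolic edges such that no simple root outside their union is adjacent to exactly one of them.

**Theorem 1.** *Let $W$ be irreducible and infinite. The following are equivalent.*

1. *$E_2$ is dense in $F$, that is, $E=F$.*
2. *For each rigid family, $E$ contains the simplex spanned by one limit root of each of its edges.*

*Both hold if, for each rigid family with lengths $\ell_1,\dots,\ell_r$, the numbers $1/\ell_1,\dots,1/\ell_r$ are linearly independent over $\mathbb Q$. In particular,*
$$\overline{E_2}=E=F$$
*for the classical representation of every irreducible infinite Coxeter group of finite rank.*

The last statement holds because a classical representation has no hyperbolic edges. There are also no rigid families in signature $(n-1,1)$, or in an irreducible system of rank at most four. For any fixed connected Coxeter graph, the arithmetic condition holds for almost every choice of $B$.

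The arithmetic condition is the best possible condition on the lengths alone.

**Theorem 2.** *Let $r\ge2$ and $c\geq 1$. Let $\Delta$ consist of pairwise orthogonal hyperbolic edges $\{\alpha_j,\alpha_j'\}$ of lengths $\ell_1,\dots,\ell_r$, and one further root $\gamma$ with $B(\gamma,\alpha_j)=B(\gamma,\alpha'_j)=-c$. If the numbers $1/\ell_j$ are linearly dependent over $\mathbb Q$, then $E\ne F$ for all large $c$.*

*Explicitly, take $r=2$ and $\cosh\ell_1=\cosh\ell_2=c=3/2$, and put $\varphi=(1+\sqrt5)/2$. Then the normalization of*
$$\varphi^2\alpha_1+\alpha_1'+\varphi^3\alpha_2+\varphi\alpha_2'$$
*lies in $F\setminus E$.*

This example has the smallest possible rank, and $2B$ is a symmetric generalized Cartan matrix.

For $I\subseteq\Delta$, write $V_I,W_I,\Phi_I,E_I$ for the objects attached to the subsystem $I$. A *block* is a connected subset $D\subseteq\Delta$ with $W_D$ infinite. An *orthogonal family* is a family of pairwise orthogonal blocks. Theorem 1 rests on the following result, which holds for every $\Delta$.

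**Theorem 3.** *Let $x_1,\dots,x_r$ be distinct, pairwise orthogonal extreme points of $\operatorname{conv}(E)$. Then they are linearly independent, and $(x_1,\dots,x_r)$ is a limit of tuples $(we_1,\dots,we_r)$, where $w\in W$, $(D_1,\dots,D_r)$ is an orthogonal family, and $e_i\in\mathbb R_{>0}E_{D_i}$.*

*Consequently, every face of $\operatorname{conv}(E)$ contained in $Q$ is a simplex. The largest number of vertices of such a face is the largest size of an orthogonal family.*

The proof of Theorem 3 is modelled on Teichmüller theory, where the ergodic components of a foliation are approximated by disjoint curves (Lenzhen–Masur [LM]). No result from that theory is used. The descent procedure of §3 is the classical numbers game; its limits on the closed imaginary cone are studied in [F+]. Commuting infinite parabolic subgroups also appear as an obstruction to convex cocompactness in [DGKLM].

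## 2. Preliminaries

Put
$$\mathcal E=\{0\}\cup\mathbb R_{>0}E,\qquad \mathcal C=\{v:\ wv\ge0\ \ \forall w\in W\},$$
$$\mathcal K=\{v\ge0:\ B(v,\alpha)\le0\ \ \forall\alpha\in\Delta\}.$$
Define $\mathcal E_I,\mathcal C_I\subseteq V_I$ in the same way. Let $v_I$ be the coordinate projection of $v$ to $V_I$. Let $\partial I$ be the set of simple roots outside $I$ that are adjacent to $I$, and put $I^\perp=\Delta\setminus(I\cup\partial I)$.

A connected subset is *finite*, *affine* or *indefinite* according as $q$ is positive definite, degenerate positive semidefinite, or neither on its span. We use the following known facts.

**(K1)** Only finitely many roots have bounded norm. The set $\mathcal E$ is closed, $W$-invariant and contained in $Q$, and $\overline{E_2}=E$ [HLR, §§2–4].

**(K2)** We have $\mathcal K\subseteq\mathcal C=\operatorname{conv}(\mathcal E)$, and $B\le0$ on $\mathcal C\times\mathcal C$ ([Dy, §§3, 5]; see [DHR, §2.2]).

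**(K3)** If $\Delta$ is connected and indefinite, there is a vector $o$ with positive coordinates and $B(o,\alpha)<0$ for all $\alpha\in\Delta$ [DHR, Lemma 2.4].

**(K4)** If $\Delta$ is connected, every orbit of the normalized action of $W$ on $E$ is dense [DHR, Theorem 3.1]. If moreover $\Delta$ is indefinite of rank at least three, every nonempty open subset of $E$ spans $V$ [DHR, §6].

**(K5)** A connected set $A$ is affine if and only if the radical of $B|_{V_A}$ contains a vector $\delta_A\geq0$ with support $A$. In that case the radical is $\mathbb R\delta_A$, and $\mathcal C_A=\mathbb R_{\ge0}\delta_A$. For each $\alpha\in A$ there is $\tau_\alpha>0$ with $\alpha+\mathbb Z\tau_\alpha\delta_A\subseteq\Phi_A$. (See [Ka, Chapter 4 and Proposition 6.3], rescaling roots to unit length.)

If $v\in\mathcal K$ and $s_\alpha w$ is longer than $w$, then $w^{-1}\alpha\in\Phi^+$ and $s_\alpha wv=wv-2B(v,w^{-1}\alpha)\alpha$. Induction on length gives
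$$wv\ge v\quad(v\in\mathcal K),\qquad |wo|\to\infty\ \text{ as }w\to\infty. \tag{1}$$

A nonzero vector is *extremal* if it spans an extreme ray of $\mathcal C$. By (K2) and the definition, $\mathcal C_I=\mathcal C\cap V_I$, which is a face of $\mathcal C$. Also $\mathcal C_{I\cup J}=\mathcal C_I+\mathcal C_J$ for orthogonal $I,J$. Hence an extremal vector has connected support $D$ and lies in $\mathcal E_D$. In particular it is isotropic.

A *cusp* is a vector $t\,w\delta_A$ with $t>0$, $w\in W$ and $A$ affine. Cusps are extremal.

If $v\in\mathcal K$ is isotropic, every term of $\sum_\alpha v_\alpha B(v,\alpha)=0$ vanishes. So $v$ is orthogonal to its support, each component $A$ of the support is affine, and $v_A\in\mathbb R_{>0}\delta_A$.

Finally, if $v,v'\in\mathcal C$ and $B(v,v')=0$, then
$$B(v,\beta)\,B(v',\beta)\ge0\qquad\text{for all }\beta\in\Phi, \tag{2}$$
because $0\ge B(s_\beta v,v')=-2B(v,\beta)B(v',\beta)$.

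The notation $X\lesssim Y$ means $X\le CY$, where $C$ depends only on the root system and the fixed vectors $o,\delta_A$.

## 3. Descents and affine subsets

An *$I$-descent* replaces $v\in\mathcal C$ by $s_\alpha v$, where $\alpha\in I$ and $B(v,\alpha)>0$. It decreases one coordinate. Let $\mathcal L_I(v)$ be the closure of the set of vectors obtained from $v$ by finitely many $I$-descents.

This is a compact subset of $\mathcal C$, on which $q$ and the coordinates outside $I$ are constant. It is stable under $I$-descents, since $B(\cdot,\alpha)>0$ is an open condition. Hence an element $v'\in\mathcal L_I(v)$ of minimal norm satisfies
$$B(v',\alpha)\le0\qquad(\alpha\in I). \tag{3}$$

**Lemma 4.** *If $v\in\mathcal C$ and $J\subseteq\Delta$, then $q(v)\le q(v_J)$.*

*Proof.* Take $I=\Delta\setminus J$ and $v'$ as in (3). Then
$$q(v)=q(v')=B(v',v'_I)+B(v'_I,v_J)+q(v_J),$$
and the first two terms on the right are nonpositive. ∎

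Fix an affine set $A$ and write $\delta=\delta_A$. For $v\in\mathcal C$ put
$$b(v)=b_A(v)=-B(v,\delta)=\sum_{\gamma\in\partial A}v_\gamma\,|B(\gamma,\delta)|.$$
Thus $|v_{\partial A}|\lesssim b(v)$. Since extremal vectors have connected support,
$$x\text{ extremal and }b_A(x)=0\ \Longrightarrow\ x\in\mathbb R_{>0}\delta_A\ \text{ or }\ \operatorname{supp}x\subseteq A^\perp. \tag{4}$$

When $b(v)>0$, define
$$\pi_\alpha(v)=\frac{B(v,\alpha)}{b(v)}\quad(\alpha\in A),\qquad R(v)=1+\max_{\alpha\in A}\max(\pi_\alpha(v),0).$$
We have $\sum_{\alpha\in A}\delta_\alpha\pi_\alpha(v)=-1$, where the coordinates $\delta_\alpha$ are positive. Hence $|\pi_\alpha(v)|\lesssim R(v)$. Also put
$$\theta_A(v,v')=B(v_A,v'_A)+B(v_A,v'_{\partial A})+B(v_{\partial A},v'_A).$$

**Lemma 5.** *For $v,v'\in\mathcal C$ with $b(v),b(v')>0$,*
$$|v_A|\lesssim b(v)R(v)^2+|q(v)|/b(v), \tag{5}$$
$$|\theta_A(v,v')|\lesssim b(v)b(v')R(v)R(v')+|v_A|\,b(v')+|v'_A|\,b(v). \tag{6}$$

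*Proof.* Fix $\alpha_0\in A$, and write $v_A=a\delta+v^\circ$ with $a\ge0$ and $v^\circ\in V_{A\setminus\{\alpha_0\}}$. For $\alpha\in A$,
$$|B(v^\circ,\alpha)|=|B(v,\alpha)-B(v_{\partial A},\alpha)|\lesssim b(v)R(v).$$
The form is definite on $V_{A\setminus\{\alpha_0\}}$, so $|v^\circ|\lesssim b(v)R(v)$. This gives (6), because $B(v_A,v'_A)=B(v^\circ,v'^\circ)$.

By Lemma 4 with $J=A\cup\partial A$,
$$q(v)\le-2a\,b(v)+q(v^\circ+v_{\partial A}).$$
Thus $a\,b(v)\lesssim b(v)^2R(v)^2+|q(v)|$, which gives (5). ∎

Put $\operatorname{Pos}(v)=\{\beta\in\Phi^+:B(v,\beta)>0\}$.

**Lemma 6.** *If $e$ is extremal and not a cusp, the span of $\operatorname{Pos}(e)$ contains $\operatorname{supp}e$.*

*Proof.* Let $v^*$ have minimal norm in $\mathcal L_\Delta(e)$. It is an isotropic element of $\mathcal K$. We claim that $v^*=0$.

Otherwise, let $A$ be a component of its support. Then $A$ is affine and $b_A(v^*)=0$. Choose $v_n\to v^*$, each obtained from $e$ by descents. The $v_n$ are extremal and are not cusps. By (4), $b(v_n)>0$ for large $n$, and $b(v_n)\to0$.

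Choose $v_n'\in\mathcal L_A(v_n)\subseteq\mathcal L_\Delta(e)$ satisfying (3) for $I=A$. Then $R(v'_n)=1$, $q(v'_n)=0$ and $b(v_n')=b(v_n)$. By (5), $(v'_n)_A\to0$. Hence $|v'_n|\to|v^*|-|v^*_A|<|v^*|$, a contradiction. This proves the claim.

It follows that some finite sequence of descents from $e$, at roots $\alpha_1,\dots,\alpha_m$, uses every element of $\operatorname{supp}e$. If $\alpha\in\Delta$ and $B(v,\alpha)>0$, then $s_\alpha\operatorname{Pos}(s_\alpha v)\subseteq\operatorname{Pos}(v)$. So the roots $\beta_k=s_{\alpha_1}\cdots s_{\alpha_{k-1}}\alpha_k$ lie in $\operatorname{Pos}(e)$. Since $\beta_k-\alpha_k\in\operatorname{span}(\alpha_1,\dots,\alpha_{k-1})$, the $\beta_k$ and the $\alpha_k$ have the same span. ∎

## 4. Proof of Theorem 3

### 4.1. Two convergence criteria

In this subsection $\Delta$ is connected and indefinite. Fix $o$ as in (K3) and put $h=-B(o,\cdot)$. This linear form is positive on $\Delta$.

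Let $x$ be extremal with $h(x)=1$. Call a sequence of roots $(\rho_n)$ *good for $x$* if
$$|h(\rho_n)|\to\infty\qquad\text{and}\qquad\liminf_n h(\rho_n)B(x,\rho_n)>0.$$

**Lemma 7.** *If $(\rho_n)$ is good for $x$, then $\rho_n/h(\rho_n)\to x$.*

*Proof.* Put $a_n=h(\rho_n)B(x,\rho_n)$. Then
$$x-2a_n\,\rho_n/h(\rho_n)=s_{\rho_n}x\in\mathcal C.$$
Applying $h$ gives $a_n\le1/2$. Any accumulation point $\xi$ of $\rho_n/h(\rho_n)$ lies in $\mathcal E$, has $h(\xi)=1$, and satisfies $x-2a\xi\in\mathcal C$ for some $a>0$. Extremality gives $\xi=x$. ∎

**Lemma 8.** *Let $A$ be affine and $w_n\in W$, where $n$ runs through an infinite set of positive integers. Put $u_n=w_n^{-1}o/n$ and $y_n=n\,w_n^{-1}x$. Suppose that $b(y_n)>0$, and put*
$$L_n=\max_{\alpha\in A}|\pi_\alpha(y_n)-\pi_\alpha(u_n)|.$$
*If $L_n\to\infty$ and $\liminf b(u_n)b(y_n)L_n^2>0$, then $x$ has a good sequence and $w_n\delta/h(w_n\delta)\to x$.*

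*Proof.* By (1), $n\,b(u_n)=h(w_n\delta)\ge h(\delta)>0$. Let $\alpha$ realize $L_n$. For $m\in\tau_\alpha\mathbb Z$, the root $\rho=w_n(\alpha+m\delta)$ satisfies
$$h(\rho)=n\,b(u_n)\,(m-\pi_\alpha(u_n)),\qquad B(x,\rho)=n^{-1}b(y_n)\,(\pi_\alpha(y_n)-m).$$

Choose $m$ within $\tau_\alpha$ of the point one third of the way from $\pi_\alpha(u_n)$ to $\pi_\alpha(y_n)$, and call the resulting root $\rho_n$. Define $\rho'_n$ in the same way with two thirds. For both roots, $|h(\rho)|\to\infty$ and
$$h(\rho)B(x,\rho)=(2/9+o(1))\,b(u_n)b(y_n)L_n^2.$$
So both sequences are good. Moreover $h(\rho'_n)/h(\rho_n)\to2$. By Lemma 7,
$$\frac{w_n\delta}{h(w_n\delta)}=\frac{\rho'_n-\rho_n}{h(\rho'_n)-h(\rho_n)}\longrightarrow 2x-x=x.\qquad∎$$

### 4.2. The induction

Call a tuple of nonzero vectors *approximable* if it is a limit of tuples $(we_1,\dots,we_r)$ as in Theorem 3. This property is preserved by $W$, by positive rescaling of the entries, and by limits with nonzero entries.

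Let $x_1,\dots,x_r$ be pairwise orthogonal, pairwise nonproportional extremal vectors. We show by induction on $|\Delta|$ that they are linearly independent and form an approximable tuple. If $\Delta$ is disconnected, each $x_i$ is supported in one component, and we apply the induction hypothesis to each component. So assume that $\Delta$ is connected.

**Step 0: tuples containing a cusp.** If some $x_i$ is a cusp, we may assume $x_1=\delta_A$. By (4), $x_2,\dots,x_r$ are supported in $A^\perp$. The induction hypothesis applies to them, and $W_{A^\perp}$ fixes $\delta_A$. Both conclusions follow.

From now on no $x_i$ is a cusp. Then $\Delta$ is indefinite. Rescale so that $h(x_i)=1$.

**Step 1: renormalization.** Put $x=\sum x_i$. By (1), the orbit of $o/n+nx\in\mathcal C$ has an element of minimal norm, and that element lies in $\mathcal K$. Write it as
$$k_n=u_n+\sum_i y_{i,n},\qquad u_n=w_n^{-1}o/n,\qquad y_{i,n}=n\,w_n^{-1}x_i.$$
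Then $B(u_n,y_{i,n})=-1$, and $q(k_n)=q(o)/n^2-2r$ is bounded. For $\beta\in\Phi^+$ we have $B(k_n,\beta)\le0$, so (2) gives
$$B(y_{i,n},\beta)>0\ \Longrightarrow\ B(u_n,\beta)\le-B(y_{i,n},\beta). \tag{7}$$

The cone $\mathcal K$ is polyhedral. By §2, it is generated by finitely many vectors $\kappa$, each of which either has $q(\kappa)<0$ or equals some $\delta_A$. Write $k_n=\sum c_{\kappa,n}\kappa$ with $c_{\kappa,n}\ge0$. Since $B\le0$ on $\mathcal K\times\mathcal K$,
$$c_{\kappa,n}^2|q(\kappa)|\le c_{\kappa,n}|B(\kappa,k_n)|\le|q(k_n)|.$$

We pass to subsequences freely, and assume that each $c_{\kappa,n}$ converges in $[0,\infty]$. Only generators $\delta_A$ can have coefficient tending to infinity. Let $\mathcal A$ be the set of the corresponding $A$. For $A\in\mathcal A$, the last inequality gives
$$b_A(k_n)\to0. \tag{8}$$
It follows that $b_A(\delta_{A'})=0$ for $A,A'\in\mathcal A$. By (4), the members of $\mathcal A$ are pairwise orthogonal.

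Put $N=\bigcup_{A\in\mathcal A}\partial A$ and $P=\bigcap_{A\in\mathcal A}A^\perp$, with $P=\Delta$ if $\mathcal A$ is empty. Then $\Delta$ is the disjoint union of $N$, $P$ and the members of $\mathcal A$. The $N$-coordinates of $k_n$ tend to zero by (8), and its $P$-coordinates are bounded. The same holds for $u_n$ and $y_{i,n}$, which lie between $0$ and $k_n$. We may therefore assume
$$(u_n)_P\to u,\qquad (y_{i,n})_P\to y_i.$$
Since $P$ is orthogonal to each $A\in\mathcal A$,
$$B(u_n,v)\to B(u,v)\quad(v\in V_P),\qquad (gu_n)_P\to gu\quad(g\in W_P), \tag{9}$$
and likewise for $y_{i,n}$. In particular $u,y_i\in\mathcal C_P$.

Lemma 4, applied to the isotropic vector $\sum_i y_{i,n}$ and $J=P$, gives $q(\sum y_i)\ge0$. Since $B\le0$ on $\mathcal C\times\mathcal C$,
$$B(y_i,y_j)=0\qquad\text{for all }i,j. \tag{10}$$
Finally, expanding $B(u_n,y_{i,n})=-1$ in coordinates gives
$$\sum_{A\in\mathcal A}\theta_A(u_n,y_{i,n})\longrightarrow-1-B(u,y_i). \tag{11}$$

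**Step 2: approximating each $x_i$.** For each $i$ we find a good sequence for $x_i$, and an extremal vector $e_i$ such that
$$w_ne_i/h(w_ne_i)\to x_i. \tag{12}$$

*Case I: $B(u,y_i)=0$.* By (11), there is $A\in\mathcal A$ such that $|\theta_A(u_n,y_{i,n})|$ is bounded away from zero along a subsequence. Then $y_{i,n}$ is not supported in $A^\perp$, so $b(y_{i,n})>0$ by (4). Define $L_n$ as in Lemma 8.

By (7), $\pi_\alpha(u_n)$ and $\pi_\alpha(y_{i,n})$ are never both positive. Hence $R(u_n),R(y_{i,n})\le1+L_n$. Also $q(y_{i,n})=0$ and
$$|q(u_n)|/b(u_n)^2=|q(o)|/h(w_n\delta_A)^2\lesssim1.$$
Lemma 5 therefore gives
$$|\theta_A(u_n,y_{i,n})|\lesssim b(u_n)\,b(y_{i,n})\,(1+L_n)^2.$$
By (8), $b(u_n)b(y_{i,n})\to0$. So the hypotheses of Lemma 8 hold, and we take $e_i=\delta_A$.

If Case I does not hold, then $B(u,y_i)<0$. Write $y_i$ as a sum of extremal vectors of $\mathcal C_P$, and let $e_i$ be a summand with $B(u,e_i)<0$. By (10), $e_i$ is orthogonal to every summand of every $y_j$. There are two further cases.

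*Case II: $e_i$ is a cusp of the subsystem $P$.* Write $e_i=t\,g\delta_A$ with $t>0$, $g\in W_P$ and $A\subseteq P$. Put $u'_n=g^{-1}u_n$ and $y'_n=g^{-1}y_{i,n}$. By (9):

- $b_A(u'_n)\to-B(u,e_i)/t>0$, and the numbers $\pi_\alpha(u'_n)$ are bounded;
- $b_A(y'_n)\to-B(y_i,e_i)/t=0$;
- $(y'_n)_A\to(g^{-1}y_i)_A\ge t\delta_A$.

By (4), $b_A(y'_n)>0$ for large $n$. By (5), $b_A(y'_n)R(y'_n)^2$ is bounded away from zero, so $R(y'_n)\to\infty$. For the sequence $w_ng$, the number $L_n$ of Lemma 8 is at least $R(y'_n)-O(1)$. That lemma applies and gives a good sequence and (12).

*Case III: $e_i$ is not a cusp of the subsystem $P$.* Put $\Psi_i=\operatorname{Pos}(e_i)\cap\Phi_P$ and let $\beta\in\Psi_i$. Applying (2) to $e_i$ and $y_i-e_i$ gives $B(y_i,\beta)>0$. Then (7) and (9) give $B(u,\beta)<0$. Now
$$h(w_n\beta)/n\to-B(u,\beta),\qquad n\,B(x_i,w_n\beta)\to B(y_i,\beta).$$
So $(w_n\beta)$ is good for $x_i$, and Lemma 7 gives
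$$w_n\beta/n\to-B(u,\beta)\,x_i\neq0. \tag{13}$$
By Lemma 6 in the subsystem $P$, we have $e_i\in\operatorname{span}\Psi_i$. In particular $\Psi_i\neq\emptyset$. By linearity, $w_ne_i/n\to-B(u,e_i)x_i$, which proves (12).

**Step 3: approximability.** The vectors $e_i$ are pairwise orthogonal. Indeed, those from Case I are orthogonal to each other and to $V_P$, and the others are orthogonal by (10). They are pairwise nonproportional by (12). Again by (12), it suffices to show that $(e_1,\dots,e_r)$ is approximable.

If Case I or II occurs for some $i$, this follows from Step 0. Otherwise every $i$ is in Case III. We show that the blocks $D_i=\operatorname{supp}e_i$ are pairwise orthogonal. This suffices, since $e_i\in\mathcal E_{D_i}$.

Let $i\ne j$. By (13), $\Psi_i\cap\Psi_j=\emptyset$. So for $\beta\in\Psi_i$ we have $B(e_j,\beta)\le0$, while (2) gives $B(e_j,\beta)\ge0$. Thus $e_j$ is orthogonal to $\Psi_i$, and hence to $D_i$ by Lemma 6.

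Since $B(e_j,\gamma)<0$ for $\gamma\in\partial D_j$, the connected set $D_i$ lies in $D_j$ or in $D_j^\perp$. The same holds with $i$ and $j$ exchanged. If $D_i$ and $D_j$ were not orthogonal, they would therefore be equal, and $e_j$ would be orthogonal to its own support. By (K5), $e_j$ would be a cusp of $P$, contrary to Case III.

**Step 4: independence.** Let $(\rho_n)$ be good for $x_i$, and consider the linear forms $\phi_n=h(\rho_n)B(\cdot,\rho_n)$. We have $\liminf\phi_n(x_i)>0$. For $j\ne i$, (2) gives $\phi_n(x_j)\ge0$ for large $n$. By Lemma 7, no subsequence of $(\rho_n)$ is good for $x_j$, so $\phi_n(x_j)\to0$. Hence $x_i$ is not in the span of the other $x_j$. This completes the induction.

**Faces.** The points of a face of $\operatorname{conv}(E)$ contained in $Q$ are pairwise orthogonal. So the face is a simplex, and its number of vertices is the size of some orthogonal family.

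Conversely, let $(D_1,\dots,D_r)$ be an orthogonal family and choose $e_i\in E_{D_i}$. Their barycentre is isotropic. Since $B\le0$ on $\mathcal C\times\mathcal C$, the smallest face containing it lies in $Q$. That face contains the $r$ independent points $e_i$. Theorem 3 is proved. ∎

**Corollary 9.** *The set $\mathcal C\cap Q$ is the closure of the union of the sets $w(\mathcal E_{D_1}+\dots+\mathcal E_{D_r})$, over all $w\in W$ and all orthogonal families.*

*Proof.* These sets lie in the closed set $\mathcal C\cap Q$. Conversely, write an isotropic vector of $\mathcal C$ as a sum of nonproportional extremal vectors. They are pairwise orthogonal by (K2), so Theorem 3 applies. ∎

## 5. Proof of Theorem 1

We first examine which sizes of roots occur in a block.

For a hyperbolic edge $\{\alpha,\alpha'\}$ of length $\ell$, the vectors
$$\rho_m=\frac{\sinh((m+1)\ell)\,\alpha+\sinh(m\ell)\,\alpha'}{\sinh\ell}\qquad(m\geq0) \tag{14}$$
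are roots, and $\exp(-m\ell)\rho_m$ converges to a nonzero vector of $\mathcal E_{\{\alpha,\alpha'\}}$.

In every other block, asymptotically all sizes occur. The proof adapts the usual argument for non-arithmeticity of length spectra (compare [Da]).

**Lemma 10.** *Let $D$ be a block that is not a hyperbolic edge. There is a nonzero $e\in\mathcal E_D$ such that $\operatorname{dist}(e,t^{-1}\Phi_D)\to0$ as $t\to\infty$.*

*Proof.* If $D$ is affine, take $e=\delta_D$ and use (K5). Otherwise $D$ is indefinite of rank at least three. We work in $V_D$.

By (K2) and (K3), some two limit roots of $D$ have negative product. Hence there are $\beta,\beta'\in\Phi_D^+$ with $B(\beta,\beta')<-1$. Their span $U$ has a basis $e^+,e^-\in\mathcal E_D$ with $B(e^+,e^-)=-1$. With suitable labelling, $a=s_\beta s_{\beta'}$ satisfies $ae^\pm=\lambda^{\pm1}e^\pm$ for some $\lambda>1$. It fixes $U^\perp$ pointwise. Let $f=-B(\cdot,e^-)$ be the $e^+$-coordinate in $V_D=\mathbb Re^+\oplus\mathbb Re^-\oplus U^\perp$.

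Since $D$ is connected of rank at least three, some $\rho\in D$ lies outside $U\cup U^\perp$. Put $s=s_\rho$ and $p_\pm=B(\rho,e^\pm)$. Then
$$\rho=-p_-e^+-p_+e^-+\rho_0,\qquad 0\ne\rho_0\in U^\perp,\qquad (p_+,p_-)\neq(0,0),$$
and
$$se^\pm=(1+2p_+p_-)e^\pm+2p_\pm^2e^\mp-2p_\pm\rho_0.$$

We have $p_+p_-\ne0$. Otherwise the forward or backward $a$-orbit of $\rho$ would be an infinite bounded set of roots.

We also have $1+2p_+p_-\ne0$. Otherwise both vectors $-2p_\pm\rho_0=\lim_{m\to\infty}a^{\pm m}se^\pm$ would lie in $\mathcal C$, although $p_+$ and $p_-$ would have opposite signs.

Let $\Gamma$ be the closure in $\mathbb R_{>0}$ of the nonempty set $f(\Phi_D)\cap\mathbb R_{>0}$. Put $H=\{c>0:c\Gamma\subseteq\Gamma\}$. This is a closed subsemigroup of $\mathbb R_{>0}$ containing $\lambda^{\mathbb Z}$. It is a group, because $\mathbb R_{>0}/\lambda^{\mathbb Z}$ is compact. For $g\in W_D$ and $\eta\in\Phi_D$,
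$$f(a^{-m}ga^m\eta)\to f(ge^+)f(\eta).$$
So $f(ge^+)\in H$ whenever this number is positive. Taking $g=sa^ms$ shows that, for large $m$, $H$ contains
$$\lambda^{-m}f(sa^mse^+)=(1+2p_+p_-)^2+C\lambda^{-m}+4p_+^2p_-^2\lambda^{-2m},$$
where $C$ does not depend on $m$. This sequence has a positive limit and is not eventually constant. Hence $H$ is not discrete, and $H=\Gamma=\mathbb R_{>0}$.

Given $\varepsilon>0$, choose finitely many roots $\eta_k\in\Phi_D$ such that $\bigcup_k f(\eta_k)\lambda^{\mathbb Z}$ meets every interval $[t,(1+\varepsilon)t]$ with $t>0$. For $m\geq0$ we have $a^m\eta_k=\lambda^mf(\eta_k)e^++O(1)$. Thus
$$\limsup_{t\to\infty}\operatorname{dist}(e^+,t^{-1}\Phi_D)\le\varepsilon|e^+|,$$
and we may take $e=e^+$. ∎

Now let $W$ be irreducible and infinite. Call an orthogonal family $(D_1,\dots,D_r)$ *filled* if $\mathcal E_{D_1}+\dots+\mathcal E_{D_r}\subseteq\mathcal E$. Families with $r\le1$ are filled. By Corollary 9,
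$$E=F\iff\text{every orthogonal family is filled.} \tag{15}$$

A family is filled as soon as $\operatorname{cone}(e_1,\dots,e_r)\subseteq\mathcal E$ for *one* choice of nonzero $e_i\in\mathcal E_{D_i}$. Indeed, the set of normalized tuples with this property is closed and invariant under $\prod W_{D_i}$. By (K4) it is empty or all of $\prod E_{D_i}$. In particular, condition 2 of Theorem 1 says exactly that every rigid family is filled.

**Proposition 11.**

*(a) An orthogonal family of hyperbolic edges is filled if the numbers $1/\ell_j$ are linearly independent over $\mathbb Q$.*

*(b) An orthogonal family is filled if the subfamily of those blocks that are hyperbolic edges is filled.*

*Proof.* We may assume $r\ge2$. Then $\Delta$ is indefinite of rank at least five. Let $D_1,\dots,D_p$ be the hyperbolic edges of the family. For $j\le p$, let $e_j=\lim\exp(-m\ell_j)\rho_m$, with $\rho_m$ as in (14). For $i>p$, take $e_i$ from Lemma 10.

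Call $z\in\mathcal E$ *generic* if $B(z,e_i)<0$ for all $i$. Each form $B(\cdot,e_i)$ is nonzero, since $B(o,e_i)<0$. By (K4), its zero set is nowhere dense in $E$. So generic vectors are dense in $\mathcal E$.

Suppose that $t_n\to\infty$ and that $\beta_{i,n}\in\Phi_{D_i}$ satisfy $\beta_{i,n}/t_n\to c_ie_i$. For each $n$ these roots are pairwise orthogonal. Hence, for $z\in\mathcal E$,
$$\sum_i c_i^2\,|B(z,e_i)|\,e_i=\lim_n\frac{s_{\beta_{1,n}}\cdots s_{\beta_{r,n}}z}{2t_n^2}\in\mathcal E. \tag{16}$$

(a) Let $c_1,\dots,c_r>0$. By Kronecker's theorem, there are $t_n\to\infty$ and integers $m_{j,n}$ with $m_{j,n}\ell_j-\log t_n\to\log c_j$ for all $j$. By (14), formula (16) holds for these $c_j$. Fixing a generic $z$ and varying the $c_j$ gives $\operatorname{cone}(e_1,\dots,e_r)\subseteq\mathcal E$.

(b) By Dirichlet's simultaneous approximation theorem, there are $t_n\to\infty$ and integers $m_{j,n}$ with $m_{j,n}\ell_j-\log t_n\to0$ for all $j\le p$. By (14) and Lemma 10, formula (16) holds with $c_j=1$ for $j\le p$ and arbitrary $c_i>0$ for $i>p$. Thus, for generic $z$,
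$$\sum_{j\le p}|B(z,e_j)|\,e_j+\sum_{i>p}a_ie_i\in\mathcal E\qquad\text{for all }a_i\ge0.$$
Since $\mathcal E$ is closed, this holds for every $z\in\mathcal E$.

For $j\le p$, let $e_j'$ lie on the other ray of $\mathcal E_{D_j}$, scaled so that $B(e'_j,e_j)=-1$. By hypothesis, $z=\sum_{j\le p}a_je'_j$ lies in $\mathcal E$ for all $a_j\ge0$. Substituting this $z$ gives $\sum_{i=1}^r a_ie_i\in\mathcal E$. ∎

*Proof of Theorem 1.* Condition 1 implies condition 2 by (15). Conversely, assume that all rigid families are filled. We show that every orthogonal family is filled, by induction on the number $p$ of its blocks that are hyperbolic edges.

By Proposition 11(b), we may assume that the family consists of these $p$ edges. If $p\le1$ or the family is rigid, it is filled. Otherwise some further simple root $\gamma$ is adjacent to exactly one edge, say $D_1$. Then $(D_1\cup\{\gamma\},D_2,\dots,D_p)$ is an orthogonal family in which only $p-1$ blocks are hyperbolic edges. It is filled by induction. Since $\mathcal E_{D_1}\subseteq\mathcal E_{D_1\cup\{\gamma\}}$, so is the original family.

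Now (15) and (K1) give $F=E=\overline{E_2}$. The arithmetic criterion follows from Proposition 11(a). ∎

**Remark.** A based root system whose simple roots are only positively independent is the image of one with linearly independent simple roots. The map is linear, preserves $B$, and sends limit rays onto limit rays [HLR, §5.3]. So the arithmetic criterion gives $\overline{E_2}=Q\cap\operatorname{conv}(E)$ in that setting too.

## 6. Proof of Theorem 2

Put $I=\Delta\setminus\{\gamma\}$ and $\lambda_j=\exp\ell_j$. The limit roots of the $j$-th edge are
$$e_j^+=\frac{\lambda_j\alpha_j+\alpha'_j}{\lambda_j+1},\qquad e_j^-=\frac{\alpha_j+\lambda_j\alpha'_j}{\lambda_j+1}.$$
Direct computation gives
$$B(\alpha_j,e_j^+)=B(\alpha'_j,e^-_j)=\frac{1-\lambda_j^{-1}}2,\qquad B(\alpha'_j,e_j^+)=B(\alpha_j,e^-_j)=-\frac{\lambda_j-1}2.$$
Hence $s_{\alpha_j}e_j^+=\lambda_j^{-1}e_j^-$ and $s_{\alpha'_j}e_j^-=\lambda_j^{-1}e_j^+$. So $W_I$ preserves the set $\lambda_j^{\mathbb Z}\{e_j^+,e_j^-\}$.

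Put $f_j=-B(\cdot,e_j^-)$, and let $\Omega$ be the open cone where all $f_j$ are positive. Let $\beta\in\Phi^+\cap\Omega$. A root supported in $I$ is supported in one edge, so some $f_j$ vanishes on it. Therefore $\beta_\gamma>0$, and the orbit $W_I\beta$ consists of positive roots.

Let $v\in W_I\beta$ have minimal norm. Then $B(v,\alpha)\le0$ for $\alpha\in I$, so
$$1=q(v)\le v_\gamma B(v,\gamma)=v_\gamma(v_\gamma-c|v_I|).$$
Thus $|v_I|\le v_\gamma/c$. It follows that $-B(v,e_j^\pm)=cv_\gamma-B(v_I,e_j^\pm)$ lies in $cv_\gamma J_j$, where
$$J_j=\Big[\,1-\frac{1-\lambda_j^{-1}}{2c^2},\ 1+\frac{\lambda_j-1}{2c^2}\,\Big].$$
Since $v_\gamma=\beta_\gamma$, we conclude that
$$f_j(\beta)\in c\,\beta_\gamma\,\lambda_j^{\mathbb Z}J_j\qquad\text{for all }j\text{ and all }\beta\in\Phi^+\cap\Omega. \tag{17}$$

Suppose that $\sum n_j/\ell_j=0$, with integers $n_j$ not all zero. The function
$$\chi:\Omega\to\mathbb R/\mathbb Z,\qquad \chi(v)=\sum_j\frac{n_j}{\ell_j}\log f_j(v),$$
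is continuous and invariant under positive scaling. By (17), it maps $\Phi^+\cap\Omega$ into a closed arc of length $O(c^{-2})$. It therefore maps $E\cap\Omega$ into the same arc.

On the other hand, the points $x=\sum t_je_j^+$ with $t_j>0$ and $\sum t_j=1$ lie in $F\cap\Omega$. They satisfy $f_j(x)=t_jf_j(e_j^+)$, so $\chi$ maps them onto $\mathbb R/\mathbb Z$. Hence $E\ne F$ for large $c$.

In the explicit example, $\lambda_1=\lambda_2=\varphi^2$ and $J_1=J_2\subseteq[0.86,1.36]$. Since $1.36/0.86<1.6$, formula (17) shows that on $E\cap\Omega$ the ratio $f_2/f_1$ lies in $\varphi^{2\mathbb Z}\,[1/1.6,\,1.6]$. This set is closed in $\mathbb R_{>0}$ and does not contain $\varphi=1.618\ldots$. The vector in the statement is proportional to $e_1^++\varphi e_2^+$, where $f_2/f_1=\varphi$. Its normalization therefore lies in $F\setminus E$. ∎
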